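\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[A geometric characterization of real JB$^*$-triples]{Chebyshev maps and a geometric characterization of real JB$^*$-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaup's Riemann mapping theorem recognises complex JB$^*$-triples among Banach spaces by the self-maps of their unit balls. We obtain a real counterpart. A \emph{Chebyshev map} on a real Banach space $X$ is an odd cubic polynomial which maps the unit ball into itself and has derivative $3\,Id$ at the origin, the largest multiple allowed by Bernstein's inequality. Every real JB$^*$-triple has one, namely $x\mapsto 3x-4\{x,x,x\}$. We prove that, conversely, a space with a Chebyshev map is a real JB$^*$-triple, for a unique triple product, unless one of its quotients by an $M$-ideal is

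\noindent $(a)$ a Hilbert space of dimension at least two, or

\noindent $(b)$ a space of rank two which is not a real JB$^*$-triple.

\noindent Both exceptions occur. The spaces of rank two correspond to quartic solutions of the eikonal equation, and include those defined by isoparametric hypersurfaces with four principal curvatures. This leads to a description of all Banach spaces admitting a Chebyshev map. No algebraic identity, order, predual or separability condition is assumed.
\end{abstract}

\maketitle

\section{Introduction}

The norm of an operator algebra retains a remarkable amount of information about its product. The $M$-ideals of a complex JB$^*$-triple, which are defined by the norm alone, are its closed triple ideals \cite{BT}. Its closed inner ideals are the closed subtriples from which every functional has a unique Hahn--Banach extension \cite{ER}. The real versions of these theorems are very recent. D.P. Blecher, M. Neal, A.M. Peralta and S. Su identified the $M$-ideals of a real JB$^*$-triple in \cite{BNPS}. L. Li, A.M. Peralta, S. Su and J. Zhang proved in \cite{LPSZ} that uniqueness of extensions characterises hereditary subtriples, and that, under a separability assumption, these are inner ideals once components of rank one are excluded.\smallskip

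Each of these results detects a substructure inside a space which is already known to be a JB$^*$-triple. Over the complex field the ambient structure is geometric too. By a celebrated theorem of W. Kaup \cite{Kaup}, a complex Banach space is a JB$^*$-triple if, and only if, the biholomorphic automorphisms of its open unit ball act transitively. Real JB$^*$-triples, on the other hand, are defined from the outside, as closed real subtriples of complex ones \cite{IKR}. So the most basic question on the interplay between their geometry and their algebra is the following: \emph{which real Banach spaces are real JB$^*$-triples?}\smallskip

The holomorphic method does not survive the change of scalars, since complete polynomial vector fields on a real ball need not be quadratic, as L.L. Stach\'o showed \cite{Stacho}. The axiomatic studies \cite{DR,Peralta} start from a given Jordan triple product. In the presence of an order unit there are characterizations of JB-algebras (see \cite{AS,IL} and the recent work \cite{RT}), and of real C$^*$-algebras among operator systems \cite{Tiersma}. To our knowledge, no result in the literature produces a real JB$^*$-triple from a condition on the unit ball of a general Banach space.\smallskip

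In this paper we find such a condition in an extremal problem of approximation theory. If a polynomial $\Theta:X\to X$ of degree at most three maps the closed unit ball $\mathcal{B}_X$ into itself, Bernstein's inequality gives $\|\Theta'(0)\|\leq 3$. A continuous odd polynomial $\Theta$ of degree at most three will be called a \emph{Chebyshev map} if
$$\Theta(\mathcal{B}_X)\subseteq \mathcal{B}_X\quad\hbox{and}\quad \Theta'(0)=3\,Id_X .$$
A real Banach space admitting one will be called a \emph{cubic space}. Oddness is no restriction, since we can pass to the odd part. Up to sign, $3t-4t^3$ is the third Chebyshev polynomial, and the triple functional calculus shows that $3x-4\{x,x,x\}$ is a Chebyshev map on every real JB$^*$-triple.\smallskip

There is a second source of examples. Let $G\neq\pm|x|^4$ be a continuous homogeneous quartic polynomial on a real Hilbert space which solves the eikonal equation $|\nabla G(x)|^2=16|x|^6$. When equipped with the equivalent norm
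$$\|x\|_G=\sup\{\langle x,e\rangle : |e|=G(e)=1\},$$
the Hilbert space will be called an \emph{eikonal space}. The Cartan--M\"unzner polynomial of any isoparametric hypersurface with four principal curvatures in a sphere is of this kind. An eikonal space is \emph{exotic} if it is not isometric to a real JB$^*$-triple. An \emph{$M$-quotient} of a Banach space is its quotient by an $M$-ideal.\smallskip

Our main conclusion, Theorem~\ref{t main}, reads as follows. Let $X$ be a real Banach space such that no $M$-quotient of $X$ is a Hilbert space of dimension $\geq2$ or an exotic eikonal space (for instance, a space without non-zero reflexive $M$-quotients). Then the following statements are equivalent:
\begin{enumerate}[$(a)$]
\item $X$ is a real JB$^*$-triple for its given norm.
\item $X$ admits a Chebyshev map.
\end{enumerate}
Neither restriction on the quotients can be dropped (Examples~\ref{ex exotic} and \ref{ex rank one}). With no restriction at all, the cubic spaces are precisely the closed subspaces, stable under cubes, of $\ell_\infty$-sums of a real JBW$^*$-triple and exotic eikonal spaces (Theorem~\ref{t structure}).\smallskip

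In section~\ref{sec Peirce} we move norming functionals along certain flows, and obtain a Peirce decomposition. In section~\ref{sec spectral} a maximum principle shows that the Chebyshev map is unique and has a spectral theorem. Section~\ref{sec factors} reduces the problem to atomic factors of the bidual, following the strategy of the Gelfand--Naimark theorem of Y. Friedman and B. Russo \cite{FR}. The triple product of a factor of rank at least three is constructed in section~\ref{sec Jordan}. Ranks one and two are treated in section~\ref{sec low rank}, and the pieces are assembled in section~\ref{sec main}.\smallskip

Several ideas have antecedents. Our seminorms imitate those of T. Barton and Y. Friedman \cite{BF}. That the cube, rather than the triple product, is the isometric invariant of a real JB$^*$-triple is due to J.M. Isidro, W. Kaup and A. Rodr\'iguez \cite{IKR}, and the role of rank one was identified in \cite{FMP}. Symmetric triple systems attached to isoparametric hypersurfaces were introduced by J. Dorfmeister and E. Neher \cite{DN}, and Lemma~\ref{l T} is modelled on the cubic identity for shape operators in \cite{OT}. The contrast between ranks two and three parallels G. Thorbergsson's homogeneity theorem \cite{Th}, which we do not use.

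\subsection{Notation and preliminaries}

Spaces are real unless otherwise stated. For a norm-one element $y\in X$ we set $D(y)=\{\psi\in X^*:\|\psi\|=\psi(y)=1\}$, and we call $(y,\psi)$ a \emph{norming pair} if $\psi\in D(y)$.\smallskip

A \emph{Jordan triple} is a vector space $E$ with a trilinear product $\{x,y,z\}=L(x,y)z$, symmetric in $x$ and $z$, which satisfies the Jordan identity
$$L(a,b)L(x,y)-L(x,y)L(a,b)=L(\{a,b,x\},y)-L(x,\{b,a,y\}).$$
We write $Q(x)y=\{x,y,x\}$. For a tripotent $e$, the symbols $E_k(e)$ and $E^{\pm1}(e)$ denote the eigenspaces of $L(e,e)$ for $k/2$ and of $Q(e)$ for $\pm1$. The Peirce rules will be used freely (see \cite{Loos75,LPSZ}). A real JBW$^*$-triple is a real JB$^*$-triple which is a dual space. Besides the elementary theory of JB- and JBW-algebras \cite{AS}, we need the following known results.
\begin{enumerate}[(F1)]
\item For a tripotent $w$ in a Jordan triple $E$, the map $x\mapsto 2L(x,w)|_{E_1(w)}$ is a unital Jordan homomorphism on $E_2(w)$, and $L(w,x)=L(Q(w)x,w)$ on $E_1(w)$ for $x\in E_2(w)$ \cite{Loos75}.
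\item If $E$ is a finite-dimensional Jordan triple with $\operatorname{tr}L(x,x)>0$ for $x\neq0$, then $\operatorname{tr}L(x,y)$ is an inner product, $L(x,y)^*=L(y,x)$, and the hermitian complexification of $E$ is a JB$^*$-triple \cite[\S\S 3, 4, 11]{Loos77}.
\item The bidual of a real JB$^*$-triple is a real JBW$^*$-triple with separately weak$^*$-continuous product \cite{IKR,MP}. The $M$-ideals of a real JB$^*$-triple are triple ideals (\cite{BNPS}, see also \cite[\S 6]{LPSZ}).
\item Suppose that a complete order unit space has a commutative, power-associative bilinear product, that the order unit is an identity, and that $-1\leq a\leq1$ implies $0\leq a^2\leq1$. Then it is a JB-algebra (Iochum and Loupias; see \cite{IL} and \cite[Theorem 2.49]{AS}).
\item In a JBW-algebra the support of a pure normal state is an atom, and the supremum of $n$ atoms dominates at most $n$ mutually orthogonal non-zero projections \cite[Chapters 3 and 5]{AS}.
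\item A complex Lie algebra $\mathfrak{l}$ generated by finitely many elements $p$ satisfying $[p,[p,\mathfrak{l}]]\subseteq\C p$ is finite-dimensional \cite[Theorem 4.1]{CSUW}.
\end{enumerate}

Let $X$ be a cubic space with Chebyshev map $\Theta(x)=3x-4c(x)$. We call $c(x)$ the \emph{cube} of $x$, denote by $[x,y,z]$ the symmetric trilinear map with $[x,x,x]=c(x)$, and put
$$M(x,y)z=[x,y,z],\qquad M(x)=M(x,x).$$
The words \emph{subalgebra}, \emph{ideal} and \emph{homomorphism} refer to this product. Thus a subalgebra is just a subspace stable under cubes. Closed subalgebras, quotients by closed ideals and ultrapowers of $X$ are again cubic spaces. A \emph{tripotent} is an element $e$ with $c(e)=e$. For a norming pair $(y,\psi)$ we write
$$\beta_{y,\psi}(a,b)=\psi[y,a,b],\qquad |a|_{y,\psi}=\beta_{y,\psi}(a,a)^{1/2},$$
and omit the subscripts when they are clear. The square root is justified by our first lemma.

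\section{Peirce decompositions and ideals in cubic spaces}\label{sec Peirce}

Throughout this section and the next, $X$ is a cubic space.

\begin{lemma}\label{l basic}
Let $(y,\psi)$ be a norming pair.
\begin{enumerate}[$(a)$]
\item $\psi\circ M(y)=\psi$, and $(c(y),\psi)$ is a norming pair.
\item $\beta$ is positive semidefinite and $|\psi(c(a))|\leq3\|a\|\,|a|^2$ for all $a\in X$.
\item $|\psi[a,b,x]|\leq\kappa\max\{|a|,|b|\}$ for $a,b,x\in\mathcal{B}_X$, with an absolute constant $\kappa$.
\end{enumerate}
Moreover, $\|c(x)\|=\|x\|^3$ for all $x$, and the extreme points of $\mathcal{B}_X$ are tripotents.
\end{lemma}

\begin{proof}
The inequalities $\psi\Theta(y/2)\leq1$ and $\psi\Theta(y)\geq-1$ force $\psi(c(y))=1$. Since $c(y)=(3y-\Theta(y))/4\in\mathcal{B}_X$, we get $\|c(y)\|=1$. The identity $3y=2\Theta(y/2)+c(y)$ proves the assertion on extreme points. For $\|a\|\leq\frac12$ we have
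$$0\leq1-\psi\Theta(y/2+a)=3\big(\psi[y,y,a]-\psi(a)\big)+6\beta(a,a)+4\psi(c(a)).$$
The linear term must vanish, which gives $(a)$. Applying the inequality to $\pm a/(2\|a\|)$ gives $(b)$.

By polarization the trilinear map has norm at most $9/2$, so $|x|\leq3\|x\|$. Let $\max\{|a|,|b|\}\leq\delta\leq3$ with $\delta>0$. We have $48\delta[a,b,x]=\sum\epsilon_1\epsilon_2\epsilon_3\,c(\epsilon_1a+\epsilon_2b+\epsilon_3\delta x)$, the sum being over all signs. By $(b)$, the value of $\psi$ at each term is at most $3\cdot5\cdot(5\delta)^2$ in modulus. This proves $(c)$.
\end{proof}

Suppose $Y\oplus Z$ is a topological direct sum of closed subalgebras with $[Y,Y,Z]=[Y,Z,Z]=0$. The iterates of $c$ act componentwise, so $\|c(x)\|=\|x\|^3$ yields
\begin{equation}\label{eq max}
\|y+z\|=\max\{\|y\|,\|z\|\}\qquad(y\in Y,\ z\in Z).
\end{equation}
We call a cubic space \emph{normal} if it is a dual space and its product is separately weak$^*$-continuous.

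\begin{lemma}\label{l bidual}
The product of $X$ extends to $X^{**}$ and makes it a normal cubic space.
\end{lemma}

\begin{proof}
Fix a norming pair $(y,\psi)$ of $X$. By the theorems of Goldstine and Mazur, each $a\in\mathcal{B}_{X^{**}}$ is the weak$^*$-limit of a $|\cdot|$-Cauchy net $(a_i)$ in $\mathcal{B}_X$. Let $(b_j)$ be another such net, let $w\in\mathcal{B}_{X^{**}}$, and put $F(x,x')=w(\psi[x,x',\cdot])$. By Lemma~\ref{l basic}$(c)$, $F(a_i-a_{i'},b_j-b_{j'})\to0$, uniformly in $w$. Taking limits in $j',i',j,i$, in this order, we obtain $\lim_i\lim_jF(a_i,b_j)=\lim_j\lim_iF(a_i,b_j)$. Hence adjacent limits can be interchanged in the iterated limits which extend $\psi[\cdot,\cdot,\cdot]$ to $X^{**}$. By the Bishop--Phelps theorem the six Arens extensions of the product coincide. Their common value is symmetric and separately weak$^*$-continuous.

The same estimate shows that $\psi[a_i-a,a_i-a,w]\to0$ uniformly in $w$. Therefore $\psi(c(a_i))\to\psi(c(a))$ and $|\psi\Theta(a)|\leq1$. Another application of the Bishop--Phelps theorem finishes the proof.
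\end{proof}

The next two lemmas are our substitute for the biholomorphic group.

\begin{lemma}\label{l flow}
Let $b\in X$. Every norming pair $(y,\psi)$ is the value at $0$ of a smooth curve of norming pairs $(y_t,\psi_t)$, $t\in\R$, with
$$y_t'=b-[y_t,y_t,b],\qquad\psi_t'=2\psi_t[y_t,b,\cdot]-2\psi_t(b)\psi_t .$$
The map $\psi\mapsto\psi_t$ sends $D(y)$ onto $D(y_t)$. If $y$ belongs to a closed ideal $J$, then $\|\psi_t|_J\|=1$ for all $t$.
\end{lemma}

\begin{proof}
For $\varphi\in D(x/\|x\|)$ we have $\varphi(b-[x,x,b])=(1-\|x\|^2)\varphi(b)$. Thus, along a trajectory of the vector field $b-[x,x,b]$, the one-sided derivatives of $\|x\|$ are bounded by $|1-\|x\|^2|\,\|b\|$. By Gronwall's lemma its flow $g_t$ preserves the open ball and the sphere, and exists there for all times. The function $\psi\circ g_{-t}$ attains its maximum over $\mathcal{B}_X$ at $y_t=g_t(y)$. Its derivative $\chi_t=\psi\circ g_t'(y)^{-1}$ at that point therefore satisfies $\chi_t(y_t)=\|\chi_t\|>0$. The variational equation gives $\chi_t'=2\chi_t[y_t,b,\cdot]$, and $\psi_t=\chi_t/\chi_t(y_t)$ is the required curve. Surjectivity follows by reversing time.

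If $y\in J$, then $y_t+J$ is the trajectory of the origin in $X/J$, so $\|y_t+J\|<1$. The iterated cubes of $y_t$ are normed by $\psi_t$, and their distances to $J$ tend to zero.
\end{proof}

\begin{lemma}\label{l gradient}
In Lemma~\ref{l flow} let $b=e$ be a non-zero tripotent, and put $s_t=\psi_t(e)$.
\begin{enumerate}[$(a)$]
\item If $s_0>0$, then $\psi_t$ converges in norm to an element of $D(e)$ as $t\to\infty$. For each $\varepsilon>0$ the convergence is uniform over all norming pairs with $s_0\geq\varepsilon$.
\item If $y$ lies in a closed ideal $J$ on which every member of $D(e)$ vanishes, then $|e|_{y,\psi}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Drop the index $t$ and set $d=e-sy$. Then $\beta(y,d)=\psi(d)=0$, $\psi'=2\beta(d,\cdot)$ and $s'=2|d|^2$. Furthermore $s=\psi(c(sy+d))=s^3+3s|d|^2+\psi(c(d))$, so $|s-s^3|\leq9|d|^2$ by Lemma~\ref{l basic}$(b)$. While $0<s<1$ we deduce
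$$s'\geq\tfrac29(s-s^3),\qquad\|\psi'\|\leq6|d|\leq\frac{9s'}{\sqrt{s-s^3}} .$$
If $s$ reaches $1$, then $s'$ and $\psi'$ vanish from that moment on. Since $(s-s^3)^{-1/2}$ is integrable on $(0,1)$, statement $(a)$ follows.

In $(b)$, suppose that some $s_t$ is non-zero. Replacing $e$ with $-e$ reverses time, so $(a)$ gives a norm limit of the $\psi_t$ in $\pm D(e)$. This limit has norm one on $J$, which is impossible. Hence $s\equiv0$ and $2|e|^2_{y,\psi}=s_0'=0$.
\end{proof}

For a tripotent $e$, let $A(e)$, $H(e)$ and $N(e)$ be the eigenspaces of $M(e)$ for $1$, $\frac13$ and $0$. In a Jordan triple $E$ with the symmetrized product we have $3M(x)=2L(x,x)+Q(x)$, and these spaces are $E^1(e)$, $E^{-1}(e)\oplus E_1(e)$ and $E_0(e)$.

\begin{proposition}\label{p Peirce}
Let $e$ be a non-zero tripotent. For $\psi\in D(e)$ set $N_\psi=\{z:|z|_{e,\psi}=0\}$.
\begin{enumerate}[$(a)$]
\item $\R e+N_\psi$ is a subalgebra which has $N_\psi$ as an ideal.
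\item $X=A(e)\oplus H(e)\oplus N(e)$ and $N(e)=\bigcap_{\psi\in D(e)}N_\psi$. The latter is a subalgebra, and $[e,N(e),N(e)]=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $M=M(e)$, and apply Lemma~\ref{l flow} to $(e,\psi)$ and an arbitrary $b$, so that $y_0'=(1-M)b$. Differentiating $\psi_t\circ M(y_t)=\psi_t$ at $0$ gives $\beta(b,Ma)=\beta(Mb,a)$. Differentiating $\psi_t\circ M(c(y_t))=\psi_t$ gives $\beta(b,Ma)+\beta(3M(1-M)b,a)=\beta(b,a)$. Hence $MN_\psi\subseteq N_\psi$ and
\begin{equation}\label{eq null}
(1-M)(1-3M)X\subseteq N_\psi .
\end{equation}
Let $z\in N_\psi$. The non-negative function $\psi_t[y_t,z,z]$ vanishes at $0$, so it is $O(t^2)$. By Lemma~\ref{l basic}$(b)$, so is $\psi_t(c(z))$. Since $\psi[\cdot,z,z]=0$ by Lemma~\ref{l basic}$(c)$, the derivatives of these functions at $0$ are $2\beta(b,[e,z,z])$ and $2\beta(b,c(z))$. Thus $[e,z,z]$ and $c(z)$ lie in $N_\psi$, which proves $(a)$.\smallskip

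Put $N=\bigcap_\psi N_\psi$, a closed ideal of the cubic space $V=\R e+N$. By the Hahn--Banach theorem, every functional on $V$ norming $e$ vanishes on $N$. Lemma~\ref{l gradient}$(b)$ gives $|e|_{y,\varphi}=0$ for each norming pair $(y,\varphi)$ of $V$ with $y\in N$. Consequently
$$\varphi[e,e,z]=0\quad\hbox{and}\quad\varphi[e,z,y]=0\qquad(z\in N).$$
The first equality, with $y$ a multiple of $Mz$, shows that $MN=0$. Together with \eqref{eq null} this gives $M(1-M)(1-3M)=0$ and $N=N(e)$.

The difference $d$ of two solutions $z_1,z_2$ of $z'=[e,z,z]$ in $N$ satisfies $d'=[e,z_1+z_2,d]$. By the second equality, $\|d\|$ is constant. So the flow of this equation is global and consists of surjective isometries of $N$ fixing $0$. They are linear by the Mazur--Ulam theorem. Hence the quadratic field $[e,z,z]$ is linear, that is, zero.
\end{proof}

The projections onto the three summands are
$$P_A(e)=\tfrac12M(3M-1),\quad P_H(e)=\tfrac92M(1-M),\quad P_N(e)=(1-M)(1-3M).$$
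Lemma~\ref{l basic} now gives
\begin{equation}\label{eq states}
\psi=\psi\circ P_A(e)\quad\hbox{and}\quad\psi\circ M(z)=0\qquad(\psi\in D(e),\ z\in N(e)).
\end{equation}
Tripotents $e,f$ are \emph{orthogonal}, written $e\perp f$, if $f\in N(e)$. By Proposition~\ref{p Peirce} this relation is symmetric, and it implies that $e\pm f$ are tripotents.

\begin{proposition}\label{p ideals}
If $J$ is a weak$^*$-closed ideal of a normal cubic space $W$, then $W=J\oplus^{\ell_\infty}Z$ for a weak$^*$-closed ideal $Z$.
\end{proposition}

\begin{proof}
Let $y$ be an extreme point of $\mathcal{B}_J$ and let $Z=N(y)$. By \eqref{eq max}, $J\cap Z=0$. As $M(y)W\subseteq J$, we have $W=J\oplus Z$ and $P_N(y)J=0$. Let $e\in Z$ be a non-zero tripotent. Each $\psi\in D(e)$ satisfies $\psi\circ M(y)=0$, so $\psi=\psi\circ P_N(y)$ vanishes on $J$. By Lemma~\ref{l gradient}$(b)$ and Proposition~\ref{p Peirce}, $e\perp v$ for every tripotent $v\in J$. Tripotents have weak$^*$-dense span in $J$ and in $Z$ by the Krein--Milman theorem. Thus $Z\subseteq N(v)$ and $J\subseteq N(e)$, whence $[v,Z,Z]=[e,J,J]=0$. By density again, $[J,Z,Z]=[Z,J,J]=0$, and \eqref{eq max} applies.
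\end{proof}

\section{The spectral theorem and local JB-algebras}\label{sec spectral}

Let $X_x$ denote the closed subalgebra generated by $x$, and put $x^{[2k+1]}=M(x)^kx$.

\begin{theorem}\label{t spectral}
A Banach space has at most one Chebyshev map. For each element $x$ of a cubic space $X$ there is a set $\Omega_x\subseteq(0,\|x\|]$, with $\Omega_x\cup\{0\}$ compact, and an isometric isomorphism of $X_x$ onto $C_0(\Omega_x,\R)$, with the pointwise cube, taking $x$ to the identity function.
\end{theorem}

\begin{proof}
\emph{Claim: for each norm-one $\psi\in X^*$, the face $F=\{x\in\mathcal{B}_{X^{**}}:\psi(x)=1\}$ has a centre of symmetry $e$, which is a tripotent, and $F-e\subseteq N(e)$.}\smallskip

Take an extreme point $w$ of $F$, and let $J$ be the null space of $\beta_{w,\psi}$ in $X^{**}$. It is a weak$^*$-closed ideal of $\R w+J$, contained in $\ker\psi$. For $x\in F$, Lemma~\ref{l basic}$(a)$ applied to $x$, $w$ and their midpoint gives $\psi[w,x,\cdot]=\psi$, so $x-w\in J$. By Proposition~\ref{p ideals}, $\R w+J=J\oplus^{\ell_\infty}\R e$, where the tripotent $e$ is the component of $w$ in the complementary ideal. Hence $F=e+\mathcal{B}_J$, which proves the claim.\smallskip

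Let $q$ be either the difference of the cubes of two Chebyshev maps, or the difference of two monomials of the same degree in one variable. Let $d$ be its degree of homogeneity. The centre of $F$ depends only on the norm, so in both cases
$$q(e+tz)=t^dq(z)\qquad(z\in F-e,\ t\in\R).$$
Suppose that $m=\sup_{\mathcal{B}_X}\|q\|>0$. Passing to an ultrapower, we may assume that $\chi(q(x))=m$ for some norm-one $x\in X$ and $\chi\in X^*$. Since $\chi\circ q$ is maximal at $x$, the functional $\psi=(dm)^{-1}\chi\circ q'(x)$ belongs to $D(x)$. Write $x=e+z$ as in the claim. Then $\psi(z)=0$, whereas
$$dm\,\psi(z)=\frac{\partial}{\partial t}\Big|_{t=1}\chi(q(e+tz))=d\,\chi(q(z))=d\,\chi(q(x))=dm .$$
Hence $q=0$. This proves uniqueness, and shows that $[x^{[i]},x^{[j]},x^{[k]}]=x^{[i+j+k]}$.\smallskip

Now restrict all operators to $X_x$. If $y=r(M(x))x$ for a real polynomial $r$, then $M(y)=M(x)r(M(x))^2$ and $M(c(y))=M(y)^3$. Iterating the last identity shows that the spectral radius of $M(y)$ is at most $\|y\|^2$, and equality holds by Lemma~\ref{l basic}$(a)$. By Lemma~\ref{l basic}$(b)$, $M(y)$ has non-negative numerical range. So $e^{-tM(y)}$ is contractive for $t\geq0$, and the complex spectrum of $M(y)$ lies in the closed right half-plane. Each $\zeta$ in the spectrum $\sigma$ of $M(x)$ thus satisfies $\operatorname{Re}\zeta r(\zeta)^2\geq0$ for all $r$, which forces $\zeta\geq0$. With $\Omega_x=\{t>0:t^2\in\sigma\}$ we get $\|y\|=\sup_{t\in\Omega_x}|t\,r(t^2)|$. The Stone--Weierstrass theorem completes the proof.
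\end{proof}

As usual, the functional calculus implies that a bounded injective homomorphism between cubic spaces is isometric. The \emph{rank} of $X$ is $\sup_x\dim X_x$, an isometric invariant. The rank is at most $n$ if, and only if, $x,x^{[3]},\dots,x^{[2n+1]}$ are always linearly dependent. This is a polynomial condition on $x$, so it suffices to check it on a non-empty open set.

\begin{corollary}\label{c M-ideals}
The closed ideals of a cubic space are precisely its $M$-ideals.
\end{corollary}

\begin{proof}
The weak$^*$-closure of a closed ideal is an $M$-summand of $X^{**}$ by Proposition~\ref{p ideals}. Conversely, if $P$ is an $M$-projection on $X^{**}$, then $P\Theta(Px)+(1-P)\Theta((1-P)x)$ is a Chebyshev map. It equals $\Theta$, so the range of $P$ is an ideal.
\end{proof}

\begin{proposition}\label{p JB}
Let $e$ be a non-zero tripotent in $X$.
\begin{enumerate}[$(a)$]
\item Near $e$ there is an analytic retraction $u$ onto the set of tripotents, with $u'(e)=P_H(e)$, $u(x)\in X_x$ and $x\in A(u(x))+N(u(x))$. Thus the tripotents form an analytic submanifold, for which $P_H(e)$ is a chart at $e$.
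\item $A(e)$ is a subalgebra, and a JB-algebra with product $a\circ b=[e,a,b]$, unit $e$ and cube $c$. The projection $P_A(e)$ is contractive, and
$$[A(e),A(e),N(e)]=[A(e),N(e),N(e)]=0.$$
\end{enumerate}
\end{proposition}

\begin{proof}
$(a)$ For $x$ near $e$, $\|c(x)-x\|$ is small, so $\Omega_x$ lies near $\{0,1\}$. Let $u(x)\in X_x$ be the characteristic function of the part near $1$. It is close to $e$ and solves
$$\Phi(u,x):=u-c(u)+\tfrac92M(u)(1-M(u))(u-x)=0 .$$
At $(e,e)$ the partial derivatives of $\Phi$ are $1-3M(e)+P_H(e)$, which is invertible, and $-P_H(e)$. Apply the analytic implicit function theorem.\smallskip

$(b)$ For small $a\in A(e)$ and $z\in N(e)$, the element $x=e+a+z$ satisfies $\Phi(e,x)=0$, so $u(x)=e$. Therefore $e$, $a=M(e)x-e$ and $z$ all belong to $X_x=C_0(\Omega_x,\R)$. There $e$ is the characteristic function of a clopen set, $a$ vanishes off this set and $z$ vanishes on it. By polarization we obtain the multiplication rules, and the stability of $A(e)$ under both products. We also see that each $a\in A(e)$ lies in a unital subalgebra of $(A(e),\circ)$ isometrically isomorphic to some $C(K,\R)$. Order $A(e)$ by means of $D(e)$. By the Hahn--Banach theorem this induces the usual order on each such subalgebra. So the norm is the order unit norm, and (F4) applies. Finally, $\|P_A(e)x\|=\sup_{\psi\in D(e)}|\psi(x)|$ by \eqref{eq states}.
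\end{proof}

For orthogonal tripotents $e,f$ we have $D(e)\subseteq D(e+f)$. The proposition and \eqref{eq states} give
\begin{equation}\label{eq orth}
\begin{gathered}
A(e)\subseteq N(f)\cap A(e+f),\qquad N(e+f)=N(e)\cap N(f),\\
P_A(e)=P_A(e)P_A(e+f)=P_A(e)P_N(f).
\end{gathered}
\end{equation}
In particular, for a projection $p$ of the JB-algebra $A(e)$, $A(p)$ is the Peirce $1$-space of $p$ in $A(e)$. In a normal cubic space $W$, each $A(e)$ is a JBW-algebra. The inclusion of $W_x$ in $W$ then extends to a weak$^*$-continuous homomorphism on $C_0(\Omega_x,\R)^{**}$. The image $r(x)$ of the unit is a tripotent, and $x$ is a positive element of $A(r(x))$ with range projection $r(x)$.

\begin{lemma}\label{l T}
Let $e$ be a tripotent. For $z\in N(e)$, the operator $6M(e,z)$ restricts to an operator $T_z=T^e_z$ on $H(e)$, and
$$3M(z)|_{H(e)}=T_z^2,\qquad T_{c(z)}=T_z^3 .$$
\end{lemma}

\begin{proof}
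Write $M_{ij}=M(x^{[i]},x^{[j]})$. Differentiating $M(x)^2c(x)=[x,c(x),c(x)]$ gives
$$2M_{15}+2M_{11}M_{13}+3M_{11}^3=M_{33}+6M_{13}M_{11}.$$
Take $x=e+\varepsilon z$, and put $m=M(e)$, $n=M(z)$, $t=M(e,z)$ and $v=M(e,c(z))$. Modulo $\varepsilon^4$,
$$M_{11}=m+2\varepsilon t+\varepsilon^2n,\quad M_{13}=m+\varepsilon t+\varepsilon^3v,\quad M_{15}=m+\varepsilon t,\quad M_{33}=m+2\varepsilon^3v .$$
Apply the identity to $h\in H(e)$. The coefficient of $\varepsilon$ gives $(1-m)(1-3m)th=0$. Since $\psi(th)=\beta_{e,\psi}(z,h)=0$ for all $\psi\in D(e)$, we conclude that $th\in H(e)$. The coefficient of $\varepsilon^2$ then gives $(1-5m+3m^2)nh=-4t^2h$. The operator in brackets equals $-1$, $-\frac13$ and $1$ on $A(e)$, $H(e)$ and $N(e)$, so $nh=12t^2h$. The first step also applies to $c(z)$, so $vh\in H(e)$. The coefficient of $\varepsilon^3$ now reads $\frac23vh+192t^3h=4vh+72t^3h$, that is, $vh=36t^3h$.
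\end{proof}

If $f\perp e$ is a tripotent, then $T_f^3=T_f$. With $H^\pm(e,f)=\ker(T_f\mp1)$ we obtain
\begin{equation}\label{eq joint}
H(e)=H^+(e,f)\oplus H^-(e,f)\oplus\big(H(e)\cap N(f)\big).
\end{equation}
On $H^\pm(e,f)$ we have $M(f)=\frac13$ and $M(e\pm f)=1$. Thus $H^\pm(e,f)=H^\pm(f,e)$ is the off-diagonal Peirce space of the JB-algebra $A(e\pm f)$ relative to the projection $e$.

\section{Minimal tripotents and factors}\label{sec factors}

Let $X$ be a cubic space and $W=X^{**}$. Peirce spaces are now taken in $W$. A non-zero tripotent $e$ is \emph{minimal} if $A(e)=\R e$. In that case $D(e)$ consists of a single functional $\psi_e$, and $P_A(e)x=\psi_e(x)e$. Atoms of any $A(w)$ are minimal tripotents. Since $P_A(e)$ depends continuously on $e$, the minimal tripotents form an open and closed subset of the manifold of tripotents. A \emph{factor} is the weak$^*$-closed linear span of a connected component of this subset.

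\begin{proposition}\label{p factors}
Every factor $C$ is an ideal of $W$, and the following statements hold.
\begin{enumerate}[$(a)$]
\item If $e\in C$ is minimal, the tripotents in any sufficiently small neighbourhood of $e$ have weak$^*$-dense span in $C$.
\item If $e,f\in C$ are minimal and orthogonal, then $H^+(e,f)+H^-(e,f)\neq0$.
\item The projections $\pi_C$ onto the factors, given by Proposition~\ref{p ideals}, define an isometric homomorphism of $X$ into the $\ell_\infty$-sum of all factors.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $C$ be spanned by the component $\mathcal{O}$, and let $e\in\mathcal{O}$ and $h\in H(e)$. The curve $e_t=u(e+th)$ lies in $\mathcal{O}$, so $h=e_0'$ and $e_0''$ belong to $C$. In particular $M(e)W\subseteq C$. Differentiating $c(e_t)=e_t$ twice gives $6[e,h,h]=(1-3M(e))e_0''\in C$. With Lemma~\ref{l T} and Proposition~\ref{p Peirce} this shows that $[e,W,W]\subseteq C$, so $C$ is an ideal.\smallskip

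$(a)$ If $W$ is the direct sum of two closed ideals, each minimal tripotent lies in one of them, and then so does its component. By Proposition~\ref{p ideals}, two factors therefore coincide or meet only in $0$. Hence the component of $e$ spans $C$. By analyticity, a functional vanishing near $e$ on this component vanishes on all of it.\smallskip

$(b)$ Otherwise $H(e)\subseteq N(f)$. The tripotents $u(e+h)$, for small $h\in H(e)$, then lie in $N(f)$ and fill a neighbourhood of $e$. By $(a)$, $f\in C\subseteq N(f)$, which is absurd.\smallskip

$(c)$ An extreme point $\psi$ of $\mathcal{B}_{X^*}$ attains its norm at a tripotent $w\in W$. It restricts to a pure normal state of $A(w)$, because $P_A(w)$ is contractive. By (F5), $\psi=\psi_e$ for a minimal tripotent $e$. Thus $\psi=\psi\circ\pi_C$ for the factor $C$ containing $e$.
\end{proof}

\begin{lemma}\label{l index}
Let $w\in W$ be a tripotent.
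\begin{enumerate}[$(a)$]
\item If $f$ is a minimal tripotent, the positive part of $P_A(w)f$ in $A(w)$ is zero or a multiple of an atom.
\item Suppose $x$ is a linear combination of $n$ minimal tripotents, and $P_A(w)x$ is positive with range projection $w$. Then every element of $A(w)$ is a linear combination of at most $n$ orthogonal atoms.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ We first note that, for norm-one $y\in W$, the set $D(y)$ is a singleton or has diameter $2$. Indeed, let $v\in W^{**}$ be the tripotent given by the characteristic function of $\{1\}\subseteq\Omega_y$. By Theorem~\ref{t spectral}, $D(y)=D(v)\cap W^*$, and this set is isometric to the normal state space of the JBW-algebra $A(v)$.

Let $p\neq0$ be the spectral projection of $P_A(w)f$ for $[\varepsilon,\infty)$, where $\varepsilon>0$. Then $\psi(f)\geq\varepsilon$ for all $\psi\in D(p)$. Apply Lemma~\ref{l flow} with $y=p$ and $b=f$. By Lemma~\ref{l gradient}$(a)$, the sets $D(y_t)$ converge uniformly to $\psi_f$. So they are eventually singletons, and then $D(p)$ is a singleton by reversing the flow. Hence $p$ is an atom. As $\varepsilon$ is arbitrary, $(a)$ follows.\smallskip

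$(b)$ By $(a)$, $P_A(w)x$ is dominated by a positive combination of at most $n$ atoms of $A(w)$. Their supremum must be $w$, and (F5) applies.
\end{proof}

Fix a factor $C$, and let $S$ be the linear span of its minimal tripotents. Taking $w=r(x)$ in the lemma, we see that each $x\in S$ has a \emph{spectral decomposition} $x=\sum s_ie_i$, a finite sum in which $s_i>0$ and the $e_i\in S$ are orthogonal minimal tripotents. Thus $S$ is a subalgebra. If $x\in N(g)$ for a tripotent $g$, then $e_i\in A(r(x))\subseteq N(g)$ for all $i$.

\begin{lemma}\label{l common}
Suppose that $C$ has rank at least three.
\begin{enumerate}[$(a)$]
\item Any one or two orthogonal minimal tripotents in $C$ belong to a set of three orthogonal minimal tripotents in $C$.
\item For arbitrary minimal tripotents $e,f\in C$ there is a minimal tripotent $g\in C$ orthogonal to both.
\item If $e\in C$ is minimal and $h\in H(e)$, then $e,h\in N(g)$ for some minimal $g\in C$.
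\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Let $w$ be the sum of the given tripotents. If $P_N(w)S\neq0$, a spectral decomposition provides a minimal tripotent orthogonal to $w$. Otherwise $P_N(w)C=0$. For $x\in C$ near $w$, the projection $P_N(u(x))$ then vanishes on $C$ too, so $x\in A(u(x))$. Moreover $P_A(u(x))w$ is close to $u(x)$, hence positive and invertible. Lemma~\ref{l index}$(b)$ gives $\dim C_x\leq2$ on an open subset of $C$, contrary to the hypothesis.\smallskip

$(b)$ Write $f=\lambda e+h+z$ with $h\in H(e)$ and $z\in N(e)$, and assume first that $z\neq0$. By \eqref{eq orth}, $P_A(r(z))f=z$. So $z=\mu v$ with $\mu>0$ and $v$ minimal, by Lemma~\ref{l index}$(a)$.\smallskip

\emph{Claim: every minimal tripotent $g$ orthogonal to $e$ and $v$ is orthogonal to $f$.}\smallskip

Let $h_\pm$ be the components of $h$ in $H^\pm(e,g)$, and put $w=e+v\pm g$. The unit of $A(w)$ is a sum of three atoms. So $A(w)$ is $\R^3$, the sum of $\R$ and a spin factor, or an algebra of hermitian $3\times3$ matrices, and it has a cubic determinant. By Lemma~\ref{l index}$(a)$, applied to $f$ and $-f$, the element $P_A(w)f$ has at most one positive and one negative eigenvalue, counted with multiplicity. Hence its determinant is zero. By \eqref{eq orth}, its diagonal entries are $\lambda,\mu,0$, its $(2,3)$-entry is $0$, and its $(1,3)$-entry is $h_\pm$. The determinant is therefore $-\mu\|h_\pm\|^2$. Thus $h_\pm=0$, and $f\in N(g)$ by \eqref{eq joint}.\smallskip

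The claim and $(a)$ settle the case $z\neq0$. Suppose $z=0$. Since $P_N(e)C\neq0$, Proposition~\ref{p factors}$(a)$ provides an analytic curve $f_t$ of minimal tripotents with $f_0=f$ such that $z_t=P_N(e)f_t$ is not identically zero. By analyticity, the minimal tripotents $v_t=z_t/\|z_t\|$ converge as $t\downarrow0$ to a minimal tripotent $v\perp e$. The claim gives $M(f_t)P_N(e+v_t)S=0$. In the limit, $S\cap N(e+v)\subseteq N(f)$, and we use $(a)$ again.\smallskip

$(c)$ Since $P_H(e)$ is a chart, there is a minimal $f\in C$ with $P_H(e)f=\varepsilon h$ for some $\varepsilon>0$. Take $g$ from $(b)$. The subalgebra $N(g)$ contains $e$ and $f$, hence $h$.
\end{proof}

\section{The Jordan identity in factors of rank at least three}\label{sec Jordan}

The goal of this section is the following result.

\begin{theorem}\label{t factor}
Every factor $C$ of rank at least three is a real JBW$^*$-triple for a triple product satisfying $\{x,x,x\}=c(x)$.
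\end{theorem}

We keep $C$ and $S$ as above, and write $Y_g=S\cap N(g)$ for a minimal tripotent $g\in S$. We shall first make each $Y_g$ a Jordan triple, and then glue these structures. The next algebraic lemma recovers part of a triple product from its symmetrization.

\begin{lemma}\label{l partner}
Let $Y$ be a subspace of a Jordan triple $E$ which is stable under cubes. Suppose $Y$ contains orthogonal tripotents $e,f$ and an element $a\in E^1(w)\cap E_1(e)$ with $\{a,w,a\}=w$, where $w=e+f$. Then $L(e,e)Y\subseteq Y$, and $Y\cap E_1(e)$ is spanned by the elements $\{e,k,z\}=3[e,z,k]$ with $k\in Y\cap E_1(e)$ and $z\in Y\cap E_0(e)$.
\end{lemma}

\begin{proof}
The space $Y$ is invariant under $M(e)$ and $M(f)$. It is therefore the sum of its intersections with
$$E^1(e),\quad E_0(e),\quad E_1(e)\cap E_1(f),\quad E^{-1}(e)\oplus\big(E_1(e)\cap E_0(f)\big).$$
Put $R=6M(e,a)$, which also preserves $Y$. For $b\in E^{-1}(e)$, the Peirce rules and (F1) give $Rb=2L(b,e)a+2L(e,b)a=0$. For $v\in E_1(e)\cap E_0(f)$ they give $Rv=2L(a,w)v\in E_0(e)\cap E_1(f)$ and
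$$R^2v=2\{e,a,Rv\}=2L(w,a)Rv=(2L(a,w))^2v=v .$$
Thus $R^2$ splits the last summand inside $Y$, so $L(e,e)Y\subseteq Y$. The displayed formula expresses each $v\in Y\cap E_1(e)\cap E_0(f)$ in the required form. Finally, $k\in Y\cap E_1(e)\cap E_1(f)$ satisfies $k=2\{e,k',f\}$ with $k'=Q(w)k=6[e,f,k]$.
\end{proof}

\begin{lemma}\label{l slices}
Each $Y_g$ has a Jordan triple product with cube $c$, determined by
$$2T^g_{\{x,y,z\}}=T^g_xT^g_yT^g_z+T^g_zT^g_yT^g_x .$$
For a minimal tripotent $e\in Y_g$, the space $(Y_g)_1(e)$ is spanned by $\{e,(Y_g)_1(e),(Y_g)_0(e)\}$.
\end{lemma}

\begin{proof}
Let $z=\sum s_ie_i\in Y_g$. The space $H^\pm(g,e_i)\subseteq A(g\pm e_i)$ lies in $N(e_j)$ for $j\neq i$, so $T_z^g=\pm s_i$ on it. By Proposition~\ref{p factors}$(b)$, $T^g$ is injective on $Y_g$. By Lemma~\ref{l T}, it identifies $Y_g$ with a subspace, stable under cubes, of the Jordan triple of all operators on $H(g)$ with product $\frac12(xyz+zyx)$.

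Given a minimal $e\in Y_g$, choose a minimal $f\in Y_g$ orthogonal to it. After changing the sign of $f$, we can find a norm-one $a\in H^+(e,f)$. Then $A(e+f)\subseteq Y_g$ is a spin factor and $a\circ a=e+f$, so Lemma~\ref{l partner} applies. It follows that $Y_g$ is invariant under $L(z,z)=\sum s_i^2L(e_i,e_i)$, and under $Q(z)=3M(z)-2L(z,z)$, for all $z\in Y_g$. Thus $Y_g$ is a subtriple.
\end{proof}

\begin{lemma}\label{l finite}
Let $Y$ be $S$ or some $Y_g$, and suppose $Y$ has a Jordan triple product with cube $c$. Then each finite subset of $Y$ generates a finite-dimensional subtriple to which {\rm(F2)} applies, and the norm closure of $Y$ is a real JB$^*$-triple.
\end{lemma}

\begin{proof}
Let $e\in Y$ be minimal. In the Jordan algebra $Y_2(e)=\R e\oplus Y^{-1}(e)$, the product of two elements of $Y^{-1}(e)$ lies in $\R e$. A non-zero $b\in Y^{-1}(e)$ has $b^2\neq0$, because $c(b)=-b^3$. If such a $b$ exists, it has a complex multiple $b'$ with $b'^2=e$, and the idempotents $p=\frac12(e\pm b')$ satisfy $Q(p)Y_\C=\C p$ in the complex trilinear extension $Y_\C$. Otherwise $Q(e)Y_\C=\C e$. So $Y_\C$ is spanned by elements $p$ with $Q(p)Y_\C=\C p$. The two copies of such an element in the Tits--Kantor--Koecher Lie algebra of $Y_\C$ satisfy the condition in (F6). Consequently every finitely generated subtriple $F$ of $Y$ is finite-dimensional.

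By Theorem~\ref{t spectral}, each non-zero $x\in F$ is a combination $\sum s_iu_i$ of orthogonal tripotents of $F$. Hence $\operatorname{tr}L(x,x)=\sum s_i^2\operatorname{tr}L(u_i,u_i)>0$. The JB$^*$-norm provided by (F2) takes the value $\max|s_i|=\|x\|$ at $x$. The complexifications of the subtriples $F$ form a directed family of JB$^*$-triples with isometric inclusions. The completion of their union is a JB$^*$-triple containing $Y$ as a real subtriple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t factor}]
\emph{Step 1: an inner product.} Let $e,f\in S$ be minimal. By Lemma~\ref{l common} they lie in some $Y_g$. We claim that, with the product of $Y_g$,
\begin{equation}\label{eq symmetry}
\psi_e(f)=\psi_f(e),\qquad\psi_f\{e,e,f\}=\psi_e\{f,f,e\},\qquad P_N(f)\{e,e,f\}=0 .
\end{equation}
The last equality is a Peirce rule, and the others are trivial if $e\perp f$. Otherwise, work in the finite-dimensional subtriple generated by $e$ and $f$, with trace form $\tau$. Peirce spaces are $\tau$-orthogonal, so $\psi_e=\tau(e,\cdot)/\tau(e,e)$ there. By (F2) it suffices to prove that $\tau(e,e)=\tau(f,f)$. Since $e\notin N(f)$, the function $|\tau(e,\cdot)|$ is not identically zero on the compact component of $f$ in the set of tripotents. At a point $f'$ where it is maximal we have $e=\lambda f'+z$ with $\lambda\neq0$ and $z\in N(f')$. Minimality gives $e=\pm f'$. As $\operatorname{tr}L(v,v)$ is locally constant on tripotents, \eqref{eq symmetry} follows.

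Hence there is a symmetric bilinear form on $S$ with $\langle e,x\rangle=\psi_e(x)$ for all minimal $e$. Spectral decompositions show that it is positive definite. For a tripotent $w\in S$, the space $A(w)$ is spanned by its atoms, and $S\cap N(w)$ by minimal tripotents. So \eqref{eq orth} shows that the three Peirce spaces of $w$ in $S$ are mutually orthogonal, and $M(w)$ is self-adjoint. Each $M(x)$ is a combination of operators $M(e_i)$ and $M(e_i+e_j)$. Thus all $M(x,y)$ are self-adjoint on $S$.\smallskip

\emph{Step 2: the operators $L(e)$.} For minimal $e\in S$ put
$$K(e)=\{h\in S\cap H(e):T^e_zh=0\hbox{ for all }z\in Y_e\}.$$
We claim that $K(e)=Y_g^{-1}(e)$ for every minimal $g\in Y_e$. Let $b\in Y_g^{-1}(e)$, and set $I=\{z\in Y_e:T^e_zb=0\}$. This space contains $g$, because $e,b\in N(g)$. It contains $Y_e\cap Y_g$ by the Peirce rules in $Y_g$. The formula in Lemma~\ref{l slices} shows that $\{I,Y_e,I\}\subseteq I$ in the Jordan triple $Y_e$. By the last assertion of that lemma, applied to $g\in Y_e$, the space $I$ contains all three Peirce spaces of $g$ in $Y_e$. So $b\in K(e)$. On the other hand, by \eqref{eq joint},
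$$S\cap H(e)=Y_g^{-1}(e)\oplus U,\qquad U=H^+(e,g)\oplus H^-(e,g)\oplus(Y_g)_1(e).$$
By Lemma~\ref{l slices}, $U$ is spanned by vectors $T^e_zk$ with $z\in Y_e$ and $k\in S\cap H(e)$. Hence $U$ is orthogonal to $K(e)$. This proves the claim, and shows that $U=U(e)$ does not depend on $g$.

Put $S_2(e)=\R e+K(e)$, $S_1(e)=U(e)$ and $S_0(e)=Y_e$. Let $L(e)$ be the self-adjoint operator on $S$ which equals $k/2$ on $S_k(e)$. It agrees with $L(e,e)$ on every $Y_g$ containing $e$.\smallskip

\emph{Step 3: the triple product.} Given spectral decompositions $x=\sum s_ie_i$ and $y=\sum t_jf_j$, put $L(x)=\sum s_i^2L(e_i)$. By \eqref{eq symmetry},
\begin{equation}\label{eq biquadratic}
\langle L(x)y,y\rangle=\sum_{i,j}s_i^2t_j^2\langle L(e_i)f_j,f_j\rangle=\langle L(y)x,x\rangle .
\end{equation}
Therefore $L(x)$ is independent of the decomposition, and is a quadratic function of $x$. Define $Q(x)=3M(x)-2L(x)$, and let $\{x,y,z\}=L(x,y)z$ be the trilinear product, symmetric in $x$ and $z$, with $\{x,y,x\}=Q(x)y$. It extends the product of each $Y_g$. Its cube is $c$, and consequently $L(x,x)=L(x)$. By \eqref{eq biquadratic} and Step 1, the form
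$$\Omega(x,y,z,w)=\langle\{x,y,z\},w\rangle$$
is invariant under the eight symmetries of a square with consecutive vertices $x,y,z,w$. In particular $L(x,y)^*=L(y,x)$. We next show that
\begin{equation}\label{eq L zero}
L(f,x)=L(x,f)=0\qquad(f\hbox{ minimal},\ x\in Y_f).
\end{equation}
We may assume that $x=f'$ is minimal. Since $L(f+f')=L(f)+L(f')$, we have $L(f,f')=-L(f',f)$. For $y\in Y_f$ we have $Q(y)f=0$, so $L(f',f)$ vanishes on $Y_f$. Likewise $L(f,f')$ vanishes on $Y_{f'}$. By \eqref{eq joint} only the spaces $H^\pm(f,f')$ remain. They lie, with $f$ and $f'$, in a Jordan triple $Y_g$, where the assertion is known.\smallskip

\emph{Step 4: the Peirce rules.} Fix a minimal $e$ and write $S_k=S_k(e)$, with $S_k=0$ for $k\notin\{0,1,2\}$. Since $S_2\subseteq Y_g$ for every minimal $g\in S_0$, \eqref{eq L zero} gives $L(S_2,S_0)=L(S_0,S_2)=0$. We check that
\begin{equation}\label{eq Q rules}
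Q(S_i)S_j\subseteq S_{2i-j}.
\end{equation}
The cases $(i,j)=(0,0),(0,2),(2,0)$ are now clear. By Lemma~\ref{l common}$(c)$, the cases $(2,2),(2,1),(1,2)$ can be computed in a Jordan triple $Y_g$ containing $e$. Three cases are left.

For $(0,1)$, let $z=\sum s_if_i\in S_0$. We have $H^\pm(e,f_i)\subseteq U(f_i)$, so \eqref{eq joint} gives $2L(f_i)=T_{f_i}^2$ on $S_1$. Also $T_{f_i}T_{f_j}=0$ for $i\neq j$. Hence $2L(z)=T_z^2=3M(z)$ on $S_1$, that is, $Q(z)S_1=0$.

For $(1,0)$, let $h\in S_1$ and let $f\in S_0$ be minimal. By \eqref{eq L zero}, $Q(h)f=Q(h_1)f$, where $h_1$ is the component of $h$ in $H^+(e,f)+H^-(e,f)$. The elements $e,f,h_1$ lie in some $Y_g$, so $Q(h_1)f\in S_2$.

For $(1,1)$, we have seen that the self-adjoint operator $Q(h)$ preserves $S_0+S_2$. It therefore preserves $S_1$.

It follows that $\Omega(S_i,S_j,S_k,S_l)=0$ whenever $i+k\neq j+l$. Indeed, if $i=k$ or $j=l$ this is \eqref{eq Q rules}. Otherwise $\{i,k\}$ and $\{j,l\}$ are distinct two-element subsets of $\{0,1,2\}$, so the indices $0$ and $2$ occur at adjacent vertices. Thus $\{S_i,S_j,S_k\}\subseteq S_{i-j+k}$.\smallskip

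\emph{Step 5: the Jordan identity.} Let $\mathfrak{g}$ be the Lie algebra of all operators $B$ on $S$ which have an adjoint and satisfy
$$BL(x,y)-L(x,y)B=L(Bx,y)-L(x,B^*y)\qquad(x,y\in S).$$
We must prove that $L(e,y)\in\mathfrak{g}$ for all minimal $e$ and all $y$. Step 4 says that $L(e)\in\mathfrak{g}$. Hence $\mathfrak{g}$ contains every $L(x)$, and every $L(x,y)+L(y,x)$. For $h\in S_1(e)$, the commutator of $L(e)$ with $L(e,h)+L(h,e)$ is $\frac12(L(e,h)-L(h,e))$, so $L(e,h)\in\mathfrak{g}$. In view of \eqref{eq L zero}, it remains to show that the skew-adjoint operator $\delta=L(e,b)-L(b,e)$, with $b\in K(e)$, is a derivation of the triple product.

For orthogonal minimal $f,f'$ we have $\langle L(x,y)f,f'\rangle=\langle L(f,f')x,y\rangle=0$. Spectral decompositions then give $\langle\delta x,c(x)\rangle=0$ for all $x$. Since the form $\langle[x,y,z],w\rangle$ is symmetric, $\delta$ is a derivation of $[\cdot,\cdot,\cdot]$. It vanishes on $Y_e$, and by Lemma~\ref{l finite} it is locally finite on every $Y_g$ containing $e$. These spaces span $S$ by Lemma~\ref{l common}$(c)$. So $\exp(t\delta)$ is a well-defined automorphism of $(S,c)$. The minimal tripotents, the inner product, the operators $L(e)$ and the triple product are all determined by $(S,c)$. Hence $\exp(t\delta)$ preserves the triple product, and $\delta\in\mathfrak{g}$.\smallskip

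\emph{Step 6: passing to $C$.} By Lemma~\ref{l finite}, the norm closure $E$ of $S$ is a real JB$^*$-triple with cube $c$. Its inclusion in $C$ extends to a weak$^*$-continuous homomorphism $E^{**}\to C$ of cubic spaces. By Proposition~\ref{p ideals} the kernel has a complementary $M$-summand $Z$, which is a real JBW$^*$-triple by (F3). The restriction to $Z$ is injective, hence isometric. Its range is weak$^*$-closed by the Krein--\v{S}mulian theorem and contains $S$. So it maps $Z$ onto $C$.
\end{proof}

\section{Cubic spaces of rank one and two}\label{sec low rank}

\begin{theorem}\label{t low rank}
The cubic spaces of rank one are the non-zero Hilbert spaces. The cubic spaces of rank two are the eikonal spaces.
\end{theorem}

\begin{proof}
In rank one, $c(x)=\|x\|^2x$. For $0\neq\varphi\in X^*$, the cubic form $\varphi\circ c$ vanishes on $\ker\varphi$, so it is divisible by $\varphi$. Hence $\|x\|^2$ is a quadratic form. Conversely, a Hilbert space is a real JB$^*$-triple with this cube.\smallskip

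Let $X$ have rank two. On the dense open set where $x$ and $c(x)$ are independent, $x=se+tf$ with $s>t>0$ and non-zero tripotents $e\perp f$. There
$$x^{[5]}=q(x)x^{[3]}-q_1(x)x,\qquad q(x)=s^2+t^2,\quad q_1(x)=s^2t^2 .$$
Let $V$ be a finite-dimensional subspace meeting this set. On $V$, all the polynomial maps $x^{[2k+1]}$ take values in the finite-dimensional span of $V$ and $c(V)$. The module they generate over the noetherian ring $\R[V]$ is therefore finitely generated, and its endomorphism $M(x)$ is integral over $\R[V]$. By Gauss's lemma its minimal polynomial $\lambda^2-q\lambda+q_1$ has coefficients in $\R[V]$. Hence $q$ extends to a quadratic form on $X$, with $\|x\|^2\leq q(x)\leq2\|x\|^2$. We regard $X$ as a Hilbert space with $|x|^2=q(x)$.

Orthogonal tripotents are orthogonal vectors. On tripotents $q$ takes only the values $0,1,2$, so its derivative along their manifold vanishes. Thus every tripotent $e$ is orthogonal to $H(e)+N(e)$. As in Step 1 above, \eqref{eq orth} implies that all $M(x)$ are self-adjoint. The quartic $G(x)=4\langle c(x),x\rangle-3|x|^4$ has gradient $16c(x)-12|x|^2x$. At $x=se+tf$ we find
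\begin{equation}\label{eq plane}
G(x)=s^4-6s^2t^2+t^4,\qquad\nabla G(x)=4(s^3-3st^2)e+4(t^3-3s^2t)f .
\end{equation}
So $|\nabla G(x)|^2=16|x|^6$ and $G\neq\pm|x|^4$. The next paragraph shows that $\|x\|_G=s=\|x\|$.\smallskip

Conversely, let $G$ define an eikonal space. On the unit sphere its tangential gradient has length $4\sqrt{1-G^2}$. So $\theta=\frac14\arccos G$ is $1$-Lipschitz for the spherical distance, and has unit gradient on the dense set where $0<\theta<\pi/4$. A gradient line of $\theta$ is therefore a shortest arc, and it extends until $\theta$ has run through $[0,\pi/4]$. It has the form $\cos\theta\,e+\sin\theta\,f$ with $e,f$ orthonormal, and \eqref{eq plane} holds on the plane they span. It also follows that $\theta$ is the spherical distance to $\{G=1\}$. Thus
$$\|x\|_G=|x|\cos\theta(x/|x|),$$
which equals $\max\{|s|,|t|\}$ on every plane where \eqref{eq plane} holds. The polynomial $c(x)=\frac1{16}(\nabla G(x)+12|x|^2x)$ maps $se+tf$ to $s^3e+t^3f$. These planes have dense union, so $3x-4c(x)$ is a Chebyshev map and the rank is two.
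\end{proof}

\begin{example}\label{ex exotic}
Suppose a finite-dimensional eikonal space is a real JB$^*$-triple. The automorphisms $\exp(L(a,b)-L(b,a))$ preserve $q$ and $G$. By (F2), the normal space at $x=se+tf$, $s>t>0$, to the orbit of the group they generate is $\{y:L(x,y)=L(y,x)\}$. It is contained in $\ker(L(x,x)-Q(x))=\R e+\R f$. So the orbit has codimension two, and the components of the regular level hypersurfaces of $G$ in the sphere are homogeneous. Consequently each of the inhomogeneous isoparametric families of Ozeki--Takeuchi \cite{OT} and Ferus--Karcher--M\"unzner \cite{FKM} defines a cubic space which is not a real JB$^*$-triple.
\end{example}

\section{Applications: the geometric characterization}\label{sec main}

We can now describe all spaces with a Chebyshev map.

\begin{theorem}\label{t structure}
For a real Banach space $X$ the following statements are equivalent:
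\begin{enumerate}[$(a)$]
\item $X$ admits a Chebyshev map.
\item $X$ is isometric to a closed subspace, stable under cubes, of the $\ell_\infty$-sum of a real JBW$^*$-triple and a family of exotic eikonal spaces.
\end{enumerate}
The exotic spaces in $(b)$ can be chosen among the $M$-quotients of $X$.
\end{theorem}

\begin{proof}
$(b)\Rightarrow(a)$ Restrict the coordinatewise Chebyshev map to $X$.\smallskip

$(a)\Rightarrow(b)$ Use the embedding in Proposition~\ref{p factors}$(c)$. By Theorems~\ref{t factor} and \ref{t low rank}, each factor $C$ is a real JBW$^*$-triple or an exotic eikonal space. The cubes agree by Theorem~\ref{t spectral}. The map $\pi_C$ induces an isometry from $X/(X\cap\ker\pi_C)$, an $M$-quotient by Corollary~\ref{c M-ideals}, onto a weak$^*$-dense subspace of $C$. If $C$ is eikonal, it is reflexive, and this subspace is all of $C$.
\end{proof}

A finite-dimensional cubic space is the sum of its factors. By a theorem of V.G. Tkachev \cite{Tk}, a quartic solution of the eikonal equation in $\R^n$ is, up to sign, either the Cartan--M\"unzner polynomial of an isoparametric family or of the form $|x|^4-8|x_1|^2|x_2|^2$ for an orthogonal splitting $x=x_1+x_2$. The second kind yields $\ell_\infty$- and $\ell_1$-sums of two Euclidean spaces, which are real JB$^*$-triples. We obtain the following.

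\begin{corollary}
A finite-dimensional space admits a Chebyshev map if, and only if, it is an $\ell_\infty$-sum of a real JB$^*$-triple and of eikonal spaces defined by isoparametric hypersurfaces with four principal curvatures.
\end{corollary}

In infinite dimensions one step is still missing, since a subspace stable under cubes need not be a subtriple. Rank one turns out to be the only obstruction.

\begin{theorem}\label{t subtriple}
Let $X$ be a closed subspace of a real JB$^*$-triple $E$. Suppose that $X$ satisfies the following hypotheses:
\begin{enumerate}[$(a)$]
\item $\{x,x,x\}\in X$ for all $x\in X$.
\item No $M$-quotient of $X$ is a Hilbert space of dimension $\geq2$.
\end{enumerate}
Then $X$ is a subtriple of $E$.
\end{theorem}

\begin{proof}
By (F3), the normal cubic space $W=X^{**}$ is a weak$^*$-closed subalgebra of $E^{**}$. Call a tripotent $e\in W$ \emph{good} if $L(e,e)W\subseteq W$. It suffices to show that all tripotents are good. Indeed, finite combinations of orthogonal tripotents are norm dense in $W$, because $x\in A(r(x))$. So $W$ will be invariant under $L(x,x)$ and $Q(x)=3M(x)-2L(x,x)$ for all $x\in W$, and $X=W\cap E$ will be a subtriple.

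The sum $p$ of an orthogonal family of good projections in $A(w)$ is good. This follows from separate weak$^*$-continuity, since $L(p_0,p_0)=L(p_0,p)$ for each finite partial sum $p_0$. By Zorn's lemma we need only rule out a non-zero tripotent $e$ such that $A(e)$ contains no non-zero good projection. Suppose that $e$ is one.\smallskip

\emph{Claim: $A(e)$ is associative, and $N(p)$ is an ideal of $W$ for each projection $p\in A(e)$.}\smallskip

Let $f\perp p$ be a tripotent, and suppose $0\neq a_0\in H^+(p,f)$. The sign $a$ of $a_0$ in the JBW-algebra $A(p+f)$ is again off-diagonal. Hence $a\circ a=p'+f'$ for projections $0\neq p'\leq p$ and $f'\leq f$. Lemma~\ref{l partner} shows that $p'$ is good, which is impossible. Replacing $f$ with $-f$, we conclude that $H^\pm(p,f)=0$. With $f=e-p$ this says that every projection of $A(e)$ is central. In general it says that $Z=A(p)+H(p)$ is contained in $N(f)$, so $[f,Z,Z]=0$ and $T^p_f=0$. Tripotents have dense span in $N(p)$. Thus $[N(p),Z,Z]=0$, and $[N(p),N(p),Z]=0$ by Lemma~\ref{l T} and Proposition~\ref{p JB}. This proves the claim.\smallskip

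Let $\chi$ be a character of $A(e)$, and let $J_\chi$ be the norm closure of the directed union of the ideals $N(p)$ with $\chi(p)=1$. The functional $\chi\circ P_A(e)$ vanishes on $J_\chi$, and $\ker\chi\subseteq J_\chi$. So the image $\bar e$ of $e$ in $W/J_\chi$ is a minimal tripotent with $N(\bar e)=0$. The same holds for nearby tripotents, and therefore $x\in\R u(x)$ for all $x$ near $\bar e$. Thus $W/J_\chi$ has rank one and is a Hilbert space. It contains the $M$-quotient $X/(X\cap J_\chi)$ isometrically, so the latter has dimension at most one. Consequently $J_\chi$ contains all the elements
\begin{equation}\label{eq associator}
[x_1,x_2,[x_3,x_4,x_5]]-[[x_1,x_2,x_3],x_4,x_5]\qquad(x_i\in X).
\end{equation}
If $x$ belongs to every $J_\chi$, then $P_A(e)[e,x,x]=0$, so $x\in N(e)$ by Proposition~\ref{p Peirce}$(b)$. By weak$^*$-density, the elements \eqref{eq associator} lie in $N(e)$ for all $x_i\in W$. Taking $x_1=\dots=x_4=e$ gives $H(e)=0$. Then $L(e,e)=P_A(e)$ on $W$, so $e$ is good, a contradiction.
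\end{proof}

\begin{theorem}\label{t main}
Let $X$ be a real Banach space such that no $M$-quotient of $X$ is a Hilbert space of dimension $\geq2$ or an exotic eikonal space. Then the following statements are equivalent:
\begin{enumerate}[$(a)$]
\item $X$ is a real JB$^*$-triple for its given norm.
\item There is a continuous polynomial $\Theta:X\to X$ of degree at most three with $\Theta(\mathcal{B}_X)\subseteq\mathcal{B}_X$ and $\Theta'(0)=3\,Id_X$.
\end{enumerate}
In this case the triple product is unique, and the odd part of $\Theta$ is $3x-4\{x,x,x\}$.
\end{theorem}

\begin{proof}
$(a)\Rightarrow(b)$ follows from the triple functional calculus.\smallskip

$(b)\Rightarrow(a)$ The odd part of $\Theta$ is a Chebyshev map. By Theorem~\ref{t structure} and the hypothesis, $X$ is a closed subspace of a real JBW$^*$-triple, stable under cubes. By Theorem~\ref{t subtriple} it is a subtriple.\smallskip

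By Theorem~\ref{t spectral}, any two JB$^*$-triple products on $X$ have the same cube. The diagonal of the $\ell_\infty$-sum of the two triples is then stable under cubes and isometric to $X$. It is a subtriple by Theorem~\ref{t subtriple}, so the products coincide.
\end{proof}

Example~\ref{ex exotic} shows that exotic quotients must be excluded. Our last example shows the same for Hilbert quotients.

\begin{example}\label{ex rank one}
Let $K$ be the real span of $e_{11}$ and $ie_{11}+e_{12}$ in $M_3(\C)$. It is a Euclidean plane, stable under cubes. It is not a subtriple, because $\{e_{11},e_{11},ie_{11}+e_{12}\}=ie_{11}+\frac12e_{12}$. Let $X$ be the space of convergent sequences in $M_3(\C)$ whose limit lies in $K$. It is a cubic space, and $K$ is its only non-zero $M$-quotient of rank at most two. Suppose $X$ were a real JB$^*$-triple for some product. Each coordinate is an $M$-summand, hence a triple ideal by (F3), and it carries the usual product by the uniqueness in Theorem~\ref{t main}. So the product of $X$ would be the coordinatewise one. This would make $K$ a subtriple of $M_3(\C)$, a contradiction.
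\end{example}

\begin{thebibliography}{99}

\bibitem{AS} E.M. Alfsen, F.W. Shultz, \emph{Geometry of State Spaces of Operator Algebras}, Birkh\"auser, Boston, 2003.

\bibitem{BF} T. Barton, Y. Friedman, Grothendieck's inequality for JB$^*$-triples and applications, \emph{J. London Math. Soc.} \textbf{36} (1987), 513--523.

\bibitem{BT} T. Barton, R.M. Timoney, Weak$^*$-continuity of Jordan triple products and its applications, \emph{Math. Scand.} \textbf{59} (1986), 177--191.

\bibitem{BNPS} D.P. Blecher, M. Neal, A.M. Peralta, S. Su, $M$-ideals, yet again: the case of real JB$^*$-triples, \emph{Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat.} \textbf{119} (2025).

\bibitem{CSUW} A.M. Cohen, A. Steinbach, R. Ushirobira, D. Wales, Lie algebras generated by extremal elements, \emph{J. Algebra} \textbf{236} (2001), 122--154.

\bibitem{DR} T. Dang, B. Russo, Real Banach Jordan triples, \emph{Proc. Amer. Math. Soc.} \textbf{122} (1994), 135--145.

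\bibitem{DN} J. Dorfmeister, E. Neher, An algebraic approach to isoparametric hypersurfaces in spheres I, \emph{T\^ohoku Math. J.} \textbf{35} (1983), 187--224.

\bibitem{ER} C.M. Edwards, G.T. R\"uttimann, A characterization of inner ideals in JB$^*$-triples, \emph{Proc. Amer. Math. Soc.} \textbf{116} (1992), 1049--1057.

\bibitem{FMP} F.J. Fern\'andez-Polo, J. Mart\'inez, A.M. Peralta, Surjective isometries between real JB$^*$-triples, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{137} (2004), 709--723.

\bibitem{FKM} D. Ferus, H. Karcher, H.F. M\"unzner, Cliffordalgebren und neue isoparametrische Hyperfl\"achen, \emph{Math. Z.} \textbf{177} (1981), 479--502.

\bibitem{FR} Y. Friedman, B. Russo, The Gelfand--Naimark theorem for JB$^*$-triples, \emph{Duke Math. J.} \textbf{53} (1986), 139--148.

\bibitem{IL} B. Iochum, G. Loupias, Banach-power-associative algebras and J-B algebras, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} \textbf{43} (1985), 211--225.

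\bibitem{IKR} J.M. Isidro, W. Kaup, A. Rodr\'iguez-Palacios, On real forms of JB$^*$-triples, \emph{Manuscripta Math.} \textbf{86} (1995), 311--335.

\bibitem{Kaup} W. Kaup, A Riemann mapping theorem for bounded symmetric domains in complex Banach spaces, \emph{Math. Z.} \textbf{183} (1983), 503--529.

\bibitem{LPSZ} L. Li, A.M. Peralta, S. Su, J. Zhang, Uniqueness of Hahn--Banach extensions and inner ideals in real C$^*$-algebras and real JB$^*$-triples, arXiv preprint, September 2025.

\bibitem{Loos75} O. Loos, \emph{Jordan Pairs}, Lecture Notes in Math. 460, Springer, Berlin, 1975.

\bibitem{Loos77} O. Loos, \emph{Bounded Symmetric Domains and Jordan Pairs}, University of California, Irvine, 1977.

\bibitem{MP} J. Mart\'inez, A.M. Peralta, Separate weak$^*$-continuity of the triple product in dual real JB$^*$-triples, \emph{Math. Z.} \textbf{234} (2000), 635--646.

\bibitem{OT} H. Ozeki, M. Takeuchi, On some types of isoparametric hypersurfaces in spheres I, \emph{T\^ohoku Math. J.} \textbf{27} (1975), 515--559.

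\bibitem{Peralta} A.M. Peralta, On the axiomatic definition of real JB$^*$-triples, \emph{Math. Nachr.} \textbf{256} (2003).

\bibitem{RT} M. Roelands, S. Tiersma, An order-theoretic characterization of JB-algebras, arXiv preprint, 2025.

\bibitem{Stacho} L.L. Stach\'o, A counterexample concerning contractive projections of real JB$^*$-triples, \emph{Publ. Math. Debrecen} \textbf{58} (2001), 223--230.

\bibitem{Th} G. Thorbergsson, Isoparametric foliations and their buildings, \emph{Ann. of Math.} \textbf{133} (1991), 429--446.

\bibitem{Tiersma} S. Tiersma, An order-theoretic characterization of C$^*$-algebras, arXiv:2604.16904.

\bibitem{Tk} V.G. Tkachev, Non-isoparametric solutions of the eikonal equation, arXiv:1009.1842.

\end{thebibliography}

\end{document}
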